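\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{bm}
\usepackage[round]{natbib}
\usepackage[colorlinks, citecolor=blue, urlcolor=blue]{hyperref}
\usepackage{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Fcal}{{\mathcal F}}
\newcommand{\Mcal}{{\mathcal M}}
\newcommand{\Pcal}{{\mathcal P}}
\newcommand{\Qcal}{{\mathcal Q}}
\newcommand{\cconv}{\overline{\mathrm{co}}^{*}}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\TV}{\textnormal{TV}}
\newcommand{\ba}{\textnormal{\textsf{ba}}}

\begin{document}

\title{An elementary proof of the characterization\\ of testable hypotheses}
\author{Claude}
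\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How well can one set of probability measures be tested against another? Larsson, Ramdas and Ruf showed that the minimax risk is always one minus the total-variation distance between the weak-$*$ closed convex hulls of the two sets, formed among finitely additive measures, and that a closest pair exists. They deduced this from Fan's minimax theorem. We give a short direct proof of the full result that uses no minimax or separation theorem. Total variation is computed from sums of positive parts over finite partitions. We raise each term to a power slightly above one and minimize. The gradient at the minimizer, divided by that power, is the required test.
\end{abstract}

\section{Introduction} \label{sec:intro}

Fix a measurable space $(\Omega,\Fcal)$ and write $\Mcal_1$ for its countably additive probability measures. We are given a null $\Pcal$ and an alternative $\Qcal$, two nonempty subsets of $\Mcal_1$. The set $\Phi$ of \emph{tests} consists of the measurable maps $\phi\colon\Omega\to[0,1]$. The risk of a test and the minimax risk are
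\[
R(\phi)=\sup_{\mu\in\Pcal}\E_\mu[\phi]+\sup_{\nu\in\Qcal}\E_\nu[1-\phi],
\qquad
R(\Pcal,\Qcal)=\inf_{\phi\in\Phi}R(\phi).
\]
Thus $1-R(\phi)$ is the margin by which the worst-case power of $\phi$ exceeds its worst-case level.

For hypotheses dominated by a single $\sigma$-finite measure, a theorem of Le~Cam published by \citet{kraft1955} identifies the best margin with the total-variation (TV) distance between the convex hulls of $\Pcal$ and $\Qcal$. Without domination this is false. Developing a remark of \citet[p.~476]{lecam1986}, \citet[Theorem~1.5]{lrr2026} found the general statement. It involves the weak-$*$ closed convex hulls $\cconv(\Pcal)$ and $\cconv(\Qcal)$ in the space $\ba$ of bounded finitely additive measures; the definitions are in Section~\ref{sec:proof}.

\begin{theorem}[Larsson, Ramdas and Ruf] \label{T:main}
Let $\Pcal,\Qcal\subset\Mcal_1$ be arbitrary nonempty sets. Then
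\begin{equation} \label{eq:main}
R(\Pcal,\Qcal)=1-\dist_\TV(\cconv(\Pcal),\cconv(\Qcal)),
\end{equation}
and some pair in $\cconv(\Pcal)\times\cconv(\Qcal)$ attains the distance. In particular, for every $\varepsilon\ge0$,
\begin{equation} \label{eq:equiv}
\exists\,\phi\in\Phi\colon\ \inf_{\nu\in\Qcal}\E_\nu[\phi]>\sup_{\mu\in\Pcal}\E_\mu[\phi]+\varepsilon
\quad\iff\quad
\dist_\TV(\cconv(\Pcal),\cconv(\Qcal))>\varepsilon.
\end{equation}
\end{theorem}

The difficulty is to produce one test that works against all pairs of distributions at once. The original proof combines weak-$*$ compactness with the minimax theorem of \citet{fan1953}, and the latter supplies the test. Our contribution is a proof that keeps only the compactness, which is an instance of Tychonoff's theorem. The test is given by a formula and is verified by taking one derivative.

Here is the idea when $\Omega$ is finite. Write $x_+=\max(x,0)$. It is natural to minimize the TV distance $\sum_\omega(\nu(\omega)-\mu(\omega))_+$ over the two hulls, and then to reject where the minimizers satisfy $\nu(\omega)>\mu(\omega)$. If $x_+$ were differentiable, this test would be the gradient of the objective, and the first-order condition would say that no other pair is harder for it. The only obstacle is the kink at zero, that is, the points where $\nu(\omega)=\mu(\omega)$. So we minimize $\sum_\omega(\nu(\omega)-\mu(\omega))_+^p$ instead, with $p>1$ close to one. The objective hardly changes and the kink is gone. Up to the factor $p$, the gradient is
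\[
\phi(\omega)=(\nu(\omega)-\mu(\omega))_+^{p-1},
\]
which still takes values in $[0,1]$. For general $\Omega$, compactness provides a finite partition on which to do the same thing.

The other treatments of the nondominated problem that we know of also go through minimax theorems. \citet{ramdas2026} uses Fan's theorem to obtain the duality for blocks of i.i.d.\ observations. \citet{ram2026} recover the case $\varepsilon=0$ of \eqref{eq:equiv} from a relative entropy duality, which they prove with Sion's theorem. \citet[Theorem~52]{klein2026} use Sion's theorem for a variant that holds under additional assumptions on the hypotheses.

The ingredients of our argument have a long history. The closest precedent is the method of Le~Cam and \citet{birge1984} for testing convex sets, in which a test is read off from the pair closest in Hellinger distance; \citet[Section~2.3.2]{gjn2015} explain it through first-order conditions. That method bounds the minimax risk but does not in general give its exact value. Finding a separating functional from a nearest point is also the textbook route to the separation theorem in $\R^n$. Approaching an $L^1$ minimization problem by $L^p$ problems with $p\downarrow1$ is familiar in approximation theory \citep{landers1981}, and our covering argument is the one that proves Dini's theorem. Finally, finite partitions appear in \citet[Corollary~E.1]{lrr2026}, where they are combined with the finite-dimensional minimax theorem to compute the risk.

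Section~\ref{sec:proof} contains the definitions and the complete proof. Section~\ref{sec:example}, which the proof does not need, shows in a small example what the exponent $p$ accomplishes.

\section{Finite additivity and the proof} \label{sec:proof}

We first fix the standard terminology. Throughout, $\pi$ denotes a finite measurable partition of $\Omega$.

\begin{definition}
The space $\ba$ consists of the finitely additive maps $\eta\colon\Fcal\to\R$ for which $\|\eta\|_\TV=\sup_\pi\sum_{A\in\pi}|\eta(A)|$ is finite. Its nonnegative elements of mass one form the set $\ba_1$. For $\mu,\nu\in\ba_1$ we put $\dist_\TV(\mu,\nu)=\frac12\|\nu-\mu\|_\TV$, and the distance between two sets is the infimum over pairs.
\end{definition}

The integral $\E_\eta[f]$ is a finite sum when $f$ is simple, and it extends to bounded measurable $f$ by uniform approximation. It is bilinear and satisfies $|\E_\eta[f]|\le\|f\|_\infty\|\eta\|_\TV$. We give $\ba$ the \emph{weak-$*$ topology}, the Hausdorff vector topology generated by the maps $\eta\mapsto\E_\eta[f]$, and write $\cconv$ for the closure of the convex hull.

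The set $\ba_1$ is compact. Indeed, it is the subset of $[0,1]^\Fcal$ cut out by the closed conditions $\mu(\Omega)=1$ and $\mu(A\cup B)=\mu(A)+\mu(B)$ for disjoint $A,B$, so Tychonoff's theorem makes it compact in the product topology. On $\ba_1$ this is the weak-$*$ topology, because each map $\mu\mapsto\E_\mu[f]$ is a uniform limit of linear combinations of coordinates. Hence $\cconv(\Pcal)$ and $\cconv(\Qcal)$ are compact convex subsets of $\ba_1$, and the set of differences
\[
K=\{\nu-\mu\colon \mu\in\cconv(\Pcal),\ \nu\in\cconv(\Qcal)\}
\]
is nonempty, compact and convex. Each $\eta\in K$ has $\eta(\Omega)=0$ and $\eta(A)\le1$ for all $A\in\Fcal$.

Both sides of \eqref{eq:main} are easily expressed through $K$. The supremum and infimum of a continuous linear map do not change on passing to a closed convex hull, so
\begin{equation} \label{eq:margin}
1-R(\phi)=\inf_{\eta\in K}\E_\eta[\phi],\qquad \phi\in\Phi.
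\end{equation}
From $|x|=2x_+-x$ and $\eta(\Omega)=0$ we get
\begin{equation} \label{eq:tv}
\tfrac12\|\eta\|_\TV=\sup_\pi\sum_{A\in\pi}\eta(A)_+,\qquad \eta\in K.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $v=1-R(\Pcal,\Qcal)=\sup_{\phi\in\Phi}(1-R(\phi))$. For $\phi\in\Phi$ and $\eta\in K$ we have
\begin{equation} \label{eq:weak}
1-R(\phi)\le\E_\eta[\phi]=\E_\eta[\phi-\tfrac12]\le\tfrac12\|\eta\|_\TV,
\end{equation}
so $v\le\frac12\|\eta\|_\TV$ on $K$. It suffices to show that equality holds for some $\eta\in K$. This gives \eqref{eq:main} with attainment, and also \eqref{eq:equiv}, whose left-hand side says that $v>\varepsilon$.

Suppose instead that $\frac12\|\eta\|_\TV>v$ for every $\eta\in K$. Consider the continuous functions
\[
H_{\pi,p}(\eta)=\sum_{A\in\pi}\eta(A)_+^p,\qquad \eta\in K,\quad p\ge1.
\]
By \eqref{eq:tv}, the open sets $\{H_{\pi,1}>v\}$ cover $K$. They grow when $\pi$ is refined, since $(x+y)_+\le x_++y_+$. Taking a finite subcover and a common refinement, we find one $\pi$ with $H_{\pi,1}>v$ on $K$. For this $\pi$, the open sets $\{H_{\pi,p}>v\}$ with $p>1$ increase to $K$ as $p\downarrow1$, since $x^p\uparrow x$ for $x\in[0,1]$. By compactness again, there is one $p>1$ with $H_{\pi,p}>v$ on $K$.

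Let $\eta_0$ minimize $H_{\pi,p}$ over $K$, and define the test
\begin{equation} \label{eq:test}
\phi=\sum_{A\in\pi}\eta_0(A)_+^{p-1}\,\bm1_A\in\Phi.
\end{equation}
For any $\eta\in K$, the segment from $\eta_0$ to $\eta$ lies in $K$. As $x\mapsto x_+^p$ is differentiable on all of $\R$ with derivative $p\,x_+^{p-1}$, minimality of $\eta_0$ gives
\begin{align*}
0\le\frac1p\,\frac{d}{dt}\bigg|_{t=0+}H_{\pi,p}\big(\eta_0+t(\eta-\eta_0)\big)
&=\sum_{A\in\pi}\eta_0(A)_+^{p-1}\big(\eta(A)-\eta_0(A)\big)\\
&=\E_\eta[\phi]-H_{\pi,p}(\eta_0).
\end{align*}
By \eqref{eq:margin}, $1-R(\phi)\ge H_{\pi,p}(\eta_0)>v$. This contradicts the definition of $v$.
\end{proof}

\begin{remark}
The derivative computation is valid for every $\pi$ and every $p>1$, with equality at $\eta=\eta_0$. The test \eqref{eq:test} therefore has risk exactly $1-\min_K H_{\pi,p}$. The covering argument applies with any number smaller than $v$ in place of $v$, so these explicit tests come arbitrarily close to the minimax risk.
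\end{remark}

\section{The case of a three-point sample space} \label{sec:example}

The proof needs $p>1$ even when $\Omega$ is finite. We illustrate this with a three-point version of the bounded mean problem in \citet[Example~1.11]{lrr2026}.

\begin{example}
Let $\Omega=\{0,\frac12,1\}$, and write measures as vectors in this order. Let $\Pcal$ consist of the laws with mean at most $\frac14$ and $\Qcal$ of those with mean at least $\frac34$. Both sets are closed and convex. The test $x\mapsto x$ has risk $\frac12$, and the laws
\[
\mu^*=(\tfrac34,0,\tfrac14)\in\Pcal,\qquad \nu^*=(\tfrac14,0,\tfrac34)\in\Qcal
\]
are at distance $\frac12$. By \eqref{eq:weak}, this test is optimal and this pair is closest. However, the pair is tied at the middle point and does not tell us what to do there. Its two nonrandomized likelihood ratio tests, $\bm1_{\{1\}}$ and $\bm1_{\{1/2,1\}}$, both have risk $\frac34$.

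Now let $\pi$ be the partition into points, take $p>1$, and put
\[
s=2^{-1/(p-1)},\qquad c=\frac1{2+s},\qquad \eta_0=c\,(-1-s,\ s,\ 1).
\]
Then $\mu^*+\eta_0$ is a law with mean $\frac34$, so $\eta_0\in K$. Formula \eqref{eq:test} gives $\phi(x)=c^{p-1}x$. Hence $\E_\eta[\phi]\ge c^{p-1}/2=\E_{\eta_0}[\phi]$ for all $\eta\in K$, which is the first-order condition for $\eta_0$ to minimize the convex function $H_{\pi,p}$.

As $p\downarrow1$, the minimizer $\eta_0$ tends to $\nu^*-\mu^*$ and $\phi$ tends to the optimal test. The mass $cs$ at the middle point vanishes in the limit, but its $(p-1)$th power tends to $\frac12$. This is how the exponent finds the correct rejection probability at a tie.
\end{example}

\end{document}
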